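\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{define}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\wpr}{w^{\mathrm{pr}}}
\newcommand{\wtm}{w^{\mathrm{tem}}}

\begin{document}
\title[Non-uniqueness in law for the stochastic MHD system]
{A short proof of non-uniqueness in law for the three-dimensional
stochastic magnetohydrodynamics system}
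\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yamazaki showed that uniqueness in law fails for the three-dimensional
magnetohydrodynamics system with diffusion exponents $m_1,m_2\in(0,1)$ and
additive or linear multiplicative noise. We give a short, self-contained proof.
A single iteration step covers both equations and both noises. It uses no
geometric lemma, and its building blocks do not interact. The solutions are
global and probabilistically strong, and they start from any smooth datum.
The additive noise need only be of trace class.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation from physics and mathematics}
The magnetohydrodynamics (MHD) system, which goes back to Alfv\'en \cite{A42},
couples the motion of a conducting fluid to the magnetic field it carries.
Random forcing is a standard way to model its turbulent regime, and one would
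like to know whether the initial state determines the statistics of the flow.
For weak solutions, and diffusion weaker than the Laplacian, Yamazaki \cite{Y21}
proved that it does not. His argument is long. Our aim is to prove the same
theorems in a few pages.

\subsection{Previous works}
On $\T^3=(\mathbb{R}/2\pi\mathbb{Z})^3$ we study the It\^o system
\begin{equation}\label{mhd}
\begin{aligned}
du+[(-\Delta)^{m_1}u+(u\cdot\nabla)u-(b\cdot\nabla)b+\nabla\pi]\,dt&=F_1(u)\,dB_1,
&\nabla\cdot u&=0,\\
db+[(-\Delta)^{m_2}b+(u\cdot\nabla)b-(b\cdot\nabla)u]\,dt&=F_2(b)\,dB_2,
&\nabla\cdot b&=0.
\end{aligned}
\end{equation}
Let $L^2_\sigma$ be the space of divergence-free, mean-zero fields in $L^2$.
The noise is of one of two types, with $k\in\{1,2\}$.
\begin{itemize}
\item \emph{Additive:} $F_k\equiv1$, and $B_k$ is a $G_kG_k^*$-Wiener process in
$L^2_\sigma$ with $\Tr(G_kG_k^*)<\infty$.
\item \emph{Linear multiplicative:} $F_k(x)=x$, and $B_k$ is a real Wiener process.
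\end{itemize}
Both $B_k$ are Wiener processes for the augmented filtration $(\mathcal F_t)$
that they generate on $(\Omega,\mathcal F,\mathbf P)$. They need not be independent.

\begin{define}
A \emph{solution} of \eqref{mhd} is an $(\mathcal F_t)$-adapted process $(u,b)$
with paths in $C([0,\infty);L^2_\sigma\times L^2_\sigma)$ which almost surely
satisfies \eqref{mhd}, integrated in time and tested against smooth elements of
$L^2_\sigma$. It is thus analytically weak and probabilistically strong.
\end{define}

De Lellis and Sz\'ekelyhidi \cite{DS09} brought convex integration to fluid
mechanics. Buckmaster and Vicol \cite{BV19} reached the Navier--Stokes equations
by adding intermittency and a temporal corrector, and Hofmanov\'a, Zhu and Zhu
\cite{HZZ19} turned their scheme into a proof of non-uniqueness in law. The ideal
MHD system was treated in \cite{BBV20,FLS21}. The scheme of Beekie, Buckmaster and
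Vicol \cite{BBV20} rests on two geometric lemmas, one for the symmetric stress and
one for the skew-symmetric stress. Chen and Liu \cite{CL21} introduced travelling
building blocks, concentrated in two directions, which tolerate any diffusion
weaker than the Laplacian.

The proof in \cite{Y21} combines \cite{BBV20,CL21,HZZ19}. It runs one iteration for
each type of noise, up to a stopping time. It then extends the law of the solution
past that time and compares it with the law of a Galerkin limit. Later papers
reach stronger diffusion, both without noise \cite{LZZ22,MY22} and with additive
noise \cite{CLZ24,Y24}. In that regime the stochastic results rely on temporal
intermittency and do not give continuity in $L^2$, so they do not contain the
theorems of \cite{Y21}.

\section{Statement of main results}

\begin{theorem}\label{thm1}
Let $m_1,m_2\in(0,1)$ and let the noise be of either type. There is
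$\gamma=\gamma(m_1,m_2)\in(0,1)$ with the following property. Let
$u^\ini,b^\ini\in C^\infty\cap L^2_\sigma$ be deterministic, and let $T>0$, $K>1$,
$\kappa\in(0,1)$. Then \eqref{mhd} has a solution $(u,b)$ starting from
$(u^\ini,b^\ini)$ with
\begin{equation}\label{moments}
\mathbb E\sup_{t\le S}\|(u,b)(t)\|_{H^\gamma}^j<\infty
\qquad\text{for all } S>0,\ j\in\mathbb N,
\end{equation}
and there is an almost surely positive stopping time $\mathfrak t$ such that
\begin{equation}\label{stop}
\mathbf P(\mathfrak t\ge T)>\kappa,\qquad
\esssup_{\Omega}\|(u,b)\|_{C([0,\mathfrak t];H^\gamma)}<\infty,
\end{equation}
and on $\{\mathfrak t\ge T\}$
\begin{equation}\label{growth}
\|b(T)\|_{L^2}>
\begin{cases}
K\Big(\|u^\ini\|_{L^2}+\|b^\ini\|_{L^2}+\sum_{k=1}^2\sqrt{T\Tr(G_kG_k^*)}\Big)
&\text{(additive)},\\[3pt]
Ke^{T/2}\big(\|u^\ini\|_{L^2}+\|b^\ini\|_{L^2}\big)&\text{(multiplicative)}.
\end{cases}
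\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
In the same setting, for every such $(u^\ini,b^\ini)$ and every $T>0$ there are
infinitely many solutions starting from $(u^\ini,b^\ini)$ and satisfying
\eqref{moments} for which the laws of $b(T)$ are pairwise different. Hence
uniqueness in law fails for \eqref{mhd} on $[0,\infty)$ and on every $[0,T]$.
\end{theorem}

\begin{remark}
Theorem \ref{thm1} contains \cite[Theorems 2.1 and 2.3]{Y21}, and Theorem
\ref{thm2} contains \cite[Theorems 2.2 and 2.4]{Y21}. In the version of \cite{Y21}
from September 2021 the additive noise satisfies
$\Tr((-\Delta)^{5/2-m_k+\epsilon}G_kG_k^*)<\infty$ for some $\epsilon>0$. The form of
the result recalled in \cite[Section 2]{Y24} assumes only trace class, as we do.
\end{remark}

\begin{remark}
Four choices make the proof short.
\begin{enumerate}
\item In the variables $u\pm b$ of Elsasser \cite{E50}, the two stresses form one
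unconstrained matrix, to be matched by $(u+b)\otimes(u-b)$. Each of its nine entries
is cancelled by a signed square root. This replaces both geometric lemmas, the
auxiliary stress that links them, and the cutoffs that keep the stresses in their
domains.
\item All nine building blocks travel with the same phase $x_1+x_2+x_3+\lambda t$.
A shift of this phase makes their supports disjoint.
\item The stress is an explicit function of the approximate solution, and only the
amplitudes are mollified. No commutators arise, no chain rule is needed, and the
two noises are handled together.
\item Each step is switched off once the noise exceeds a level that grows with the
step. The solutions are therefore global from the start, and their laws can be
compared directly. No extension of martingale solutions, Galerkin solution or
theorem of Cherny is needed.
\end{enumerate}
\end{remark}

\begin{remark}
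Several ingredients are borrowed. Apart from the common phase, the building blocks
are those of \cite{CL21}. The temporal corrector comes from \cite{BV19}, and
one-sided mollification in time is used as in \cite{HZZ19}. Cancelling an error
componentwise by signed roots is the device of Modena and Sz\'ekelyhidi \cite{MS18}
for the transport equation, and Lemma \ref{lem-osc} is a version of lemmas in
\cite{BV19,MS18}. The Elsasser form of the relaxed system is well known; see for
instance \cite[Section 2.1]{GS26}. Global solutions were constructed directly in
\cite{CDZ22,HLP22,LZ24}, and our switch is closest to the cutoff of the noise used
by L\"u and Zhu \cite{LZ24}. No result of these papers is used as a black box.
\end{remark}

Section \ref{sec-prelim} sets up the algebra and the building blocks, Section
\ref{sec-proofs} proves both theorems, and the Appendix proves two standard lemmas.

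\section{Preliminaries}\label{sec-prelim}

\subsection{Notations and assumptions}
Throughout,
\begin{equation}\label{eta}
\eta\triangleq\min\{m_1/8,\ m_2/8,\ 1-m_1,\ 1-m_2\}\in(0,1/8).
\end{equation}
Unless indicated, the constants in $\lesssim$ depend only on $m_1,m_2$ and on the
Lebesgue exponents and orders of derivatives involved. For mean-zero $f$ we put
$\|f\|_{H^s}\triangleq\|(-\Delta)^{s/2}f\|_{L^2}$. We write $C_SX$ for
$C([0,S];X)$ and $C^\eta_SX$ for the corresponding H\"older space, and we set
\[
\|V\|_Y\triangleq\sup_{t\ge0}\sum_{j=0}^2\|\partial_t^jV(t)\|_{H^3}.
\]
Our conventions are $(x\otimes y)_{ij}=x_iy_j$, $(\dv F)_i=\sum_j\partial_jF_{ij}$
and $\one=(1,1,1)$. The orthogonal projection onto $L^2_\sigma$ is $\PP$.

We work with pairs $U=(u,b)$, and linear operations act on each member of a pair.
With
\[
AU\triangleq((-\Delta)^{m_1}u,(-\Delta)^{m_2}b),\qquad
Q(U)\triangleq(u\otimes u-b\otimes b,\ b\otimes u-u\otimes b),
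\]
the drift in \eqref{mhd} is $AU+\PP\dv Q(U)$. A \emph{stress} is a pair consisting
of a symmetric and a skew-symmetric matrix, such as $Q(U)$. For a pair of vector
fields $f=(f_1,f_2)$ we define the stress
\[
\cR f\triangleq\big(\nabla g_1+(\nabla g_1)^{\top},\ \nabla g_2-(\nabla g_2)^{\top}\big),
\qquad g_k\triangleq\Delta^{-1}\PP f_k,\quad(\nabla g)_{ij}=\partial_jg_i .
\]
Since $\dv g_k=0$,
\begin{equation}\label{Rid}
\dv\cR=\PP,\qquad\cR\PP=\cR,\qquad\cR\dv\cR=\cR .
\end{equation}
Let $1<s<\infty$. A Fourier multiplier on $\T^3$ whose symbol is smooth and
homogeneous of degree $\le0$ away from the origin is bounded on $L^s$. This applies
to $\PP$, $\cR$ and $\cR\dv$. Since $2m_k-1\le1-2\eta$, it also gives the first
inequality in
\begin{equation}\label{diss}
\|\cR Aw\|_{L^s}\lesssim\|(-\Delta)^{\frac12-\eta}w\|_{L^s}
\lesssim\|w\|_{L^s}^{2\eta}\|\nabla w\|_{L^s}^{1-2\eta};
\end{equation}
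the second is the usual interpolation inequality.

\subsection{Convex integration}
For each $\alpha=(i,j)\in\{1,2,3\}^2$ fix a coordinate vector
$\xi_\alpha\in\{e_1,e_2,e_3\}\setminus\{e_i,e_j\}$.

\begin{lemma}\label{lem-alg}
To each stress $R$ one can assign stresses $R_\alpha$, linear in $R$, and pairs of
vectors $U_\alpha=U_\alpha(R)$ such that
\[
R=\sum_\alpha R_\alpha,\qquad Q(U_\alpha)=-R_\alpha,\qquad
R_\alpha\xi_\alpha=0,\qquad U_\alpha\cdot\xi_\alpha=0 .
\]
Moreover $U_\alpha(0)=0$ and $|U_\alpha(R)-U_\alpha(R')|\lesssim|R-R'|^{1/2}$.
\end{lemma}

\begin{proof}
Adding the two members of a stress identifies stresses with arbitrary $3\times3$
matrices, and it sends $Q(u,b)$ to $(u+b)\otimes(u-b)$. Let $R$ correspond to
$(r_{ij})$. For $\alpha=(i,j)$ let $R_\alpha$ consist of the symmetric and
skew-symmetric parts of $r_{ij}\,e_i\otimes e_j$, and define $U_\alpha=(u,b)$ by
\[
u+b=-\sgn(r_{ij})|r_{ij}|^{1/2}e_i,\qquad u-b=|r_{ij}|^{1/2}e_j.\qedhere
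\]
\end{proof}

Fix $\phi\in C_c^\infty((0,\frac12))$ with $\int(\phi')^2=2\pi$. For $\mu\ge1$ let
$\phi_\mu$ be the $2\pi$-periodic function equal to $\mu^{-1/2}\phi(\mu\,\cdot)$ on
$[0,2\pi]$, so that $(\phi_\mu')^2$ has mean one. Given $\sigma\in\mathbb N$ and
$\lambda\ge2$, put
\begin{gather*}
g_\alpha\triangleq\phi'_{\lambda^{1-2\eta}}\Big(\sigma(x_1+x_2+x_3+\lambda t)-\frac{3i+j}{2}\Big),
\qquad h_\alpha\triangleq\sigma^{-1}\phi_\lambda(\sigma\,\xi_\alpha\cdot x),\\
\psi_\alpha\triangleq g_\alpha\,\xi_\alpha\cdot\nabla h_\alpha,\qquad
\theta_\alpha\triangleq\psi_\alpha^2-1,\qquad\nu\triangleq\lambda^{2\eta-2}.
\end{gather*}

\begin{lemma}\label{lem-blocks}
These functions are $2\pi/\sigma$-periodic in each space variable, and:
\begin{enumerate}
\item $\psi_\alpha\psi_{\alpha'}=0$ for $\alpha\ne\alpha'$, and $\theta_\alpha$ has mean zero;
\item if a matrix $M$ satisfies $M\xi_\alpha=0$, then
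$M\nabla\theta_\alpha=\lambda^{-1}\partial_t(\psi_\alpha^2)\,M\one$;
\item at each time the supports of $g_\alpha$ and $h_\alpha$ meet in a set of measure
$\lesssim\nu$, and for $j,k\ge0$
\[
|\partial_t^j\nabla^kg_\alpha|\lesssim\lambda^{\frac12-\eta+j}(\sigma\lambda^{1-2\eta})^{j+k},
\qquad|\nabla^kh_\alpha|\lesssim\lambda^{\frac12}(\sigma\lambda)^{k-1}.
\]
In particular $|\psi_\alpha|\lesssim\nu^{-1/2}$ and
$\|\psi_\alpha\|_{L^s}\lesssim\nu^{1/s-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The nine intervals $\frac{3i+j}2+(0,\frac12)$ are disjoint modulo $2\pi$, so the
$g_\alpha$ have disjoint supports. The map
$x\mapsto\sigma(x_1+x_2+x_3,\ \xi_\alpha\cdot x)$ sends the uniform probability on
$\T^3$ to that on $\T^2$. This gives the mean of $\psi_\alpha^2$ and the measure of
the support. Since $\nabla g_\alpha=\lambda^{-1}\partial_tg_\alpha\one$, the vector
$\nabla\psi_\alpha-\lambda^{-1}\partial_t\psi_\alpha\one$ is parallel to $\xi_\alpha$,
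which proves (2). The bounds in (3) follow by differentiation.
\end{proof}

\section{Proofs of Theorems \ref{thm1}--\ref{thm2}}\label{sec-proofs}

We look for $U=(u,b)$ in the form $U=\Gamma V+Z$. Here
$\Gamma=(\Gamma_1,\Gamma_2)$ multiplies the $k$-th member of a pair by the scalar
$\Gamma_k(t)$, and so commutes with $A$, $\PP$, $\cR$ and $\dv$. We take
\[
\begin{aligned}
&\Gamma_k\triangleq1,&&Z_k(t)\triangleq\int_0^te^{-(t-s)(-\Delta)^{m_k}}dB_k(s)
&&\text{(additive)},\\
&\Gamma_k\triangleq e^{B_k(t)-t/2},&&Z_k\triangleq0&&\text{(multiplicative)}.
\end{aligned}
\]
Thus $dZ+AZ\,dt=dB$ in the first case and $d\Gamma_k=\Gamma_k\,dB_k$ in the second.
By It\^o's product rule, $U$ is a solution as soon as $V$ is adapted, continuous in
$L^2_\sigma\times L^2_\sigma$, and satisfies
\begin{equation}\label{random}
(\partial_t+A)V+\Gamma^{-1}\PP\dv Q(\Gamma V+Z)=0
\end{equation}
in the sense of distributions. We measure the noise by
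\[
\cN_S\triangleq\|Z\|_{C^\eta_SH^{2\eta}}
+\sum_{k=1}^2\big(\|\Gamma_k\|_{C^\eta_S}+\|\Gamma_k^{-1}\|_{C^\eta_S}\big).
\]
This process is adapted and non-decreasing, and $\cN_0=4$. By Lemma \ref{lem-noise}
it is almost surely continuous and has all moments. We discard the exceptional null
set and argue path by path. The failure of \eqref{random} is measured by the stress
\begin{equation}\label{stress}
R(V)\triangleq\cR\big[\Gamma(\partial_t+A)V+\dv Q(\Gamma V+Z)\big].
\end{equation}
By \eqref{Rid}, the left side of \eqref{random} equals $\Gamma^{-1}\dv R(V)$.

\begin{define}
An adapted process $V$ is \emph{admissible} if its paths are smooth on
$[0,\infty)\times\T^3$, divergence-free and mean-zero, and $R(V)=0$ at $t=0$.
\end{define}

The whole construction rests on the following step, proved in Section \ref{sec-step}.

\begin{proposition}\label{prop-step}
There are integers $d,\Lambda_*\ge2$, depending only on $m_1,m_2$, with the following
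property. Let $\Lambda\ge\Lambda_*$ be an integer, and let $V$ be admissible with
$\|V\|_Y\le\Lambda$ on every path. Then there is $w$ with $w(0)=0$ such that $V+w$ is
admissible and, on every path,
\begin{equation}\label{always}
\|V+w\|_Y\le\Lambda^d,\qquad\sup_{t\ge0}\|w(t)\|_{L^1}\le\Lambda^{-1}.
\end{equation}
Moreover, whenever $\cN_S\le\Lambda$,
\begin{equation}\label{good}
\|R(V+w)\|_{C_SL^1}\le\Lambda^{-1},\qquad
\|w\|_{C_SL^2}\lesssim\cN_S\|R(V)\|_{C_SL^1}^{1/2}+\Lambda^{-1}.
\end{equation}
\end{proposition}

Set $\gamma\triangleq\min\{\eta,1/(8d^2)\}$ and $\zeta(x)\triangleq(\sin x_3,0,0)$.

\begin{proposition}\label{prop-limit}
Let $U^\ini=(u^\ini,b^\ini)$ and $T$ be as in Theorem \ref{thm1}, and let $\beta\ge1$.
There are a deterministic constant $C$ and a solution $U=\Gamma V+Z$ starting from
$U^\ini$, with $V=(v,\Xi)$ and paths continuous in $H^\gamma$, such that
\begin{equation}\label{limit}
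\|U\|_{C_SH^\gamma}\le C\cN_S^{d^2+1}\ \text{ for all }S\ge0,\qquad
|\langle\Xi(T),\zeta\rangle-\beta|\le1 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\tau$ be a smooth function of time, equal to $1$ near $0$ and to $0$ on
$[T,\infty)$. Put
\[
V_0\triangleq\tau\big[U^\ini-t\,(AU^\ini+\PP\dv Q(U^\ini))\big]
+(1-\tau)\big(0,\ \beta\zeta/\|\zeta\|_{L^2}^2\big).
\]
Since $\Gamma_k(0)=1$ and $Z(0)=0$, the field $V_0$ is admissible. Choose an integer
$\Lambda_0\ge\max\{\Lambda_*,\|V_0\|_Y\}$ and let $\Lambda_{q+1}\triangleq\Lambda_q^d$.
Proposition \ref{prop-step} with $\Lambda=\Lambda_q$ yields, by induction, admissible
processes $V_{q+1}=V_q+w_q$ with $V_q(0)=U^\ini$ and $\|V_q\|_Y\le\Lambda_q$.

Fix a path and $S\ge0$, and let $q_0$ be the least index with
$\cN_S\le\Lambda_{q_0}$. Then $\Lambda_{q_0}\le\Lambda_0\cN_S^d$. For $q>q_0$,
\eqref{always} and \eqref{good} give
\[
\|R(V_q)\|_{C_SL^1}\le\Lambda_{q-1}^{-1},\qquad
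\|w_q\|_{C_SL^2}\lesssim\cN_S\Lambda_{q-1}^{-1/2},\qquad
\|w_q\|_{C_SH^1}\le2\Lambda_{q-1}^{d^2}.
\]
By interpolation $\|w_q\|_{C_SH^\gamma}\lesssim\cN_S\Lambda_{q-1}^{-1/4}$, which is
summable. Hence $V_q$ converges in $C_SH^\gamma$, for every $S$, to an adapted process
$V$ with $V(0)=U^\ini$ and
\[
\|V\|_{C_SH^\gamma}\lesssim\Lambda_{q_0+1}+\cN_S\lesssim\Lambda_0^d\,\cN_S^{d^2}.
\]
This gives the first bound in \eqref{limit}. In $C_SL^1$ we have $R(V_q)\to0$ and
$Q(\Gamma V_q+Z)\to Q(\Gamma V+Z)$, so $V$ solves \eqref{random}. Finally
$\|V(T)-V_0(T)\|_{L^1}\le\sum_q\Lambda_q^{-1}\le1$ and $|\zeta|\le1$, which gives the
second bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Choose $L>4$ with $\mathbf P(\cN_T<L)>\kappa$ and let
\[
\mathfrak t\triangleq\inf\{t\ge0:\cN_t\ge L\}\wedge T .
\]
This is a positive stopping time with $\cN_{\mathfrak t}\le L$ and
$\mathbf P(\mathfrak t\ge T)>\kappa$. For any $\beta$, the solution of Proposition
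\ref{prop-limit} satisfies \eqref{moments} and \eqref{stop} by the first bound in
\eqref{limit}. On $\{\mathfrak t\ge T\}$ we have $\Gamma_2(T)\ge1/L$ and
$\|Z_2(T)\|_{L^2}\le L$. As $b=\Gamma_2\Xi+Z_2$, the second bound in \eqref{limit} gives
\[
\|b(T)\|_{L^2}\ge\frac{\beta-1}{L\|\zeta\|_{L^2}}-L .
\]
Since $L$ does not depend on $\beta$, \eqref{growth} holds for $\beta$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We have $\Gamma_2(T)>0$, $\mathbb E\,\Gamma_2(T)=1$ and $\mathbb E\,Z_2(T)=0$. The
solution of Proposition \ref{prop-limit} therefore satisfies
\[
\big|\mathbb E\langle b(T),\zeta\rangle-\beta\big|\le1 .
\]
So $\beta=3,6,9,\dots$ give pairwise different laws of $b(T)$, from the same datum.
\end{proof}

\begin{remark}
These laws are martingale solutions in the sense of \cite[Definition 4.1]{Y21}, with
the exponent $\gamma$ above. The moment condition there follows from \eqref{moments}.
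The tested noise terms are continuous square-integrable $(\mathcal F_t)$-martingales.
By \eqref{mhd} they are adapted to the smaller filtration generated by $(u,b)$, so
they are martingales for it too. Likewise, in the multiplicative case the joint laws
with $(B_1,B_2)$ satisfy \cite[Definition 5.1]{Y21}.
\end{remark}

\subsection{Proof of Proposition \ref{prop-step}}\label{sec-step}

\subsubsection{Choice of parameters}
Let $n\triangleq\lceil22/\eta\rceil$, so that $n>176$, and put
\[
\ell\triangleq\Lambda^{-n},\qquad\sigma\triangleq\Lambda^{n^2},\qquad
\lambda\triangleq\Lambda^{n^3},\qquad d\triangleq n^4,\qquad
\frac1p\triangleq1-\frac1{2n^3}.
\]
Then $1<p<2$, $H^\eta\subset L^{2p}$, and
\begin{equation}\label{param}
\Lambda^9\ell^{\eta/2}\le\Lambda^{-2},\qquad
\Lambda^3\ell^{-20}\sigma^{-1}\le\Lambda^{-2},\qquad
\sigma^3\lambda^{-\eta}\le\Lambda^{-2},\qquad
\nu^{1/p-1}\le\Lambda .
\end{equation}
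In particular Lemma \ref{lem-blocks} gives
\begin{equation}\label{psi}
\|\psi_\alpha\|_{L^2}\lesssim1,\qquad
\|\psi_\alpha^2\|_{L^p}+\|\theta_\alpha\|_{L^p}\lesssim\Lambda .
\end{equation}
No implicit constant below depends on $\Lambda$, $V$, $S$ or the path. A bound
$\lesssim\Lambda^{-2}$ thus becomes $\le\Lambda^{-1}$ once $\Lambda_*$ is large.

\subsubsection{Mollification}
Write $U=\Gamma V+Z$ and $R=R(V)$, and let $R_\alpha$, $U_\alpha$ be obtained from
$R(t,x)$ by Lemma \ref{lem-alg}. For $y=(y_0,y')$ with $0\le y_0\le\ell$ and
$|y'|\le\ell$, let
\[
\delta_yF(t,x)\triangleq F(\max\{t-y_0,0\},x-y')-F(t,x).
\]
Suppose that $\cN_S\le\Lambda$. The bounds \eqref{Ubound} and \eqref{Rbound} below
hold uniformly in $t\in[0,S]$ and $y$. From $\|V\|_Y\le\Lambda$, the embedding
$H^\eta\subset L^{2p}$ and the inequality
$\|f(\cdot-y')-f\|_{H^\eta}\lesssim|y'|^\eta\|f\|_{H^{2\eta}}$, we obtain
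\begin{equation}\label{Ubound}
\begin{aligned}
\|U\|_{H^{2\eta}}+\ell^{-\eta}\|\delta_yU\|_{L^{2p}}&\lesssim\Lambda^2,\\
\|\Gamma(\partial_t+A)V\|_{L^2}+\ell^{-\eta}\|\delta_y[\Gamma(\partial_t+A)V]\|_{L^2}
&\lesssim\Lambda^2 .
\end{aligned}
\end{equation}
The operators $\cR$ and $\cR\dv$ commute with $\delta_y$ and are bounded on $L^p$. So
\eqref{stress}, H\"older's inequality and Lemma \ref{lem-alg} give
\begin{equation}\label{Rbound}
\|R\|_{L^p}+\ell^{-\eta}\|\delta_yR\|_{L^p}\lesssim\Lambda^4,\qquad
\|U_\alpha\|_{L^{2p}}+\ell^{-\eta/2}\|\delta_yU_\alpha\|_{L^{2p}}\lesssim\Lambda^2 .
\end{equation}

Let $\chi(t)=1$ if $t\ge0$ and $\cN_t\le\Lambda$, and $\chi(t)=0$ otherwise. Fix a
smooth $\varrho\ge0$ of integral one with compact support in
$(0,1)\times\{|x|<1\}$, and let $\varrho_\ell=\ell^{-4}\varrho(\cdot/\ell)$. The
amplitudes are the space-time convolutions
\[
a_\alpha\triangleq\varrho_\ell*(\chi\,\Gamma^{-1}U_\alpha),\qquad
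M_\alpha\triangleq\varrho_\ell*(\chi\,\Gamma^{-1}R_\alpha).
\]
They are smooth and vanish for $t\le0$. They are adapted, since $\varrho_\ell$ only
sees the past. They inherit the linear constraints $a_\alpha\cdot\xi_\alpha=0$ and
$M_\alpha\xi_\alpha=0$.

Wherever $\chi(t)=1$, \eqref{Rbound} applies with $S=t$. The functions being
mollified are therefore $\lesssim\Lambda^5$ in $L^\infty_tL^1_x$. Hence, \emph{on
every path and for all times},
\begin{equation}\label{amp}
\|a_\alpha\|_{C^6_{t,x}}+\|M_\alpha\|_{C^6_{t,x}}\lesssim\Lambda^5\ell^{-9}
\le\ell^{-10}\le\sigma .
\end{equation}

If $\cN_S\le\Lambda$, then $\chi=1$ on $[0,S]$. Since $R$ and $U_\alpha$ vanish at
$t=0$, the difference $a_\alpha-\Gamma^{-1}U_\alpha$ is then an average over $y$ of
$\delta_y(\Gamma^{-1}U_\alpha)$, and similarly for $M_\alpha$. By \eqref{Rbound}, on
$[0,S]$,
\[
\|\Gamma a_\alpha\|_{L^{2p}}\lesssim\Lambda^4,\qquad
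\|\Gamma a_\alpha-U_\alpha\|_{L^{2p}}\lesssim\Lambda^4\ell^{\eta/2},\qquad
\|\Gamma M_\alpha-R_\alpha\|_{L^p}\lesssim\Lambda^6\ell^{\eta}.
\]
As $Q$ is quadratic and $Q(U_\alpha)=-R_\alpha$, it follows that on $[0,S]$
\begin{equation}\label{match}
\|Q(\Gamma a_\alpha)+R_\alpha\|_{L^p}+\|Q(\Gamma a_\alpha)+\Gamma M_\alpha\|_{L^p}
\lesssim\Lambda^8\ell^{\eta/2}.
\end{equation}

\subsubsection{Perturbation}
Define
\begin{gather*}
\Phi\triangleq\sum_\alpha g_\alpha h_\alpha\,
(a_\alpha\otimes\xi_\alpha-\xi_\alpha\otimes a_\alpha),\qquad
\wtm\triangleq\lambda^{-1}\PP\sum_\alpha\psi_\alpha^2\,M_\alpha\one,\\
w\triangleq\dv\Phi+\wtm,\qquad\wpr\triangleq\sum_\alpha\psi_\alpha a_\alpha .
\end{gather*}
Both members of $\Phi$ are skew-symmetric, so $w$ is divergence-free and mean-zero.
It is smooth and adapted, and it vanishes with all its derivatives at $t=0$. Hence
$V+w$ is admissible. Since $a_\alpha\cdot\nabla h_\alpha=0$,
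\[
\dv\Phi-\wpr=\sum_\alpha h_\alpha\big[\xi_\alpha\cdot\nabla(g_\alpha a_\alpha)
-\xi_\alpha\dv(g_\alpha a_\alpha)\big].
\]
By Lemma \ref{lem-blocks}(3) and \eqref{amp}, on every path,
\begin{gather*}
|\wpr|\lesssim\sigma\nu^{-1/2},\qquad
|\partial_t\Phi|\lesssim\sigma\lambda^{2-3\eta}=\sigma\lambda^{-\eta}\nu^{-1},\\
|\dv\Phi-\wpr|+|\lambda^{-1}\psi_\alpha^2M_\alpha\one|
\lesssim\sigma\lambda^{1-2\eta}=\sigma\lambda^{-\eta}\nu^{-1/2}.
\end{gather*}
Up to fifth order, each further derivative multiplies these bounds by at most
$\sigma\lambda$ in space and $\sigma\lambda^2$ in time. All these functions are
supported in sets of measure $\lesssim\nu$, and $\PP$ is bounded on $L^s$ and commutes
with derivatives. So for $1<s<\infty$ and all times,
\begin{equation}\label{wbound}
\begin{gathered}
\|\wpr\|_{L^s}+\|w\|_{L^s}+\lambda^{\eta}\|w-\wpr\|_{L^s}
+(\sigma\lambda)^{-1}\|\nabla w\|_{L^s}\lesssim\sigma\nu^{1/s-1/2},\\
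\|\partial_t\Phi\|_{L^s}\lesssim\sigma\lambda^{-\eta}\nu^{1/s-1},\qquad
\|w\|_Y\lesssim\sigma(\sigma\lambda^2)^5\le\lambda^{11}.
\end{gathered}
\end{equation}
Since $\lambda^{11}\le\Lambda^{d-1}$ and
$\|w\|_{L^1}\lesssim\|w\|_{L^p}\lesssim\sigma\Lambda\nu^{1/2}\le\Lambda^{-2}$, this
proves \eqref{always}.

From now on let $\cN_S\le\Lambda$ and $t\in[0,S]$. By Lemma \ref{lem-osc}(1),
\eqref{psi}, \eqref{amp} and \eqref{wbound},
\[
\|w\|_{L^2}\lesssim\sum_\alpha\|a_\alpha\|_{L^2}+\ell^{-10}\sigma^{-1}+\sigma\lambda^{-\eta}.
\]
Moreover
$\|a_\alpha\|_{C_SL^2}\le\cN_S\|U_\alpha\|_{C_SL^2}\lesssim\cN_S\|R\|_{C_SL^1}^{1/2}$.
With \eqref{param} this is the second estimate in \eqref{good}.

\subsubsection{Reynolds stress}
The $\psi_\alpha$ have disjoint supports, so
$Q(\Gamma\wpr)=\sum_\alpha(1+\theta_\alpha)Q(\Gamma a_\alpha)$. Therefore
\begin{equation}\label{cancel1}
R+Q(U+\Gamma w)-Q(U)=E_1+E_2-\Gamma\sum_\alpha\theta_\alpha M_\alpha,
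\end{equation}
where
\begin{align*}
E_1&\triangleq\sum_\alpha\big[Q(\Gamma a_\alpha)+R_\alpha\big]
+\sum_\alpha\theta_\alpha\big[Q(\Gamma a_\alpha)+\Gamma M_\alpha\big],\\
E_2&\triangleq Q(U+\Gamma w)-Q(U)-Q(\Gamma\wpr).
\end{align*}
The temporal corrector removes the large part of the divergence of the last sum in
\eqref{cancel1}. Indeed, by Lemma \ref{lem-blocks}(2),
\[
\dv(\theta_\alpha M_\alpha)=\theta_\alpha\dv M_\alpha
+\lambda^{-1}\partial_t(\psi_\alpha^2)M_\alpha\one,
\]
and hence
\begin{equation}\label{cancel2}
\partial_t\wtm-\PP\dv\sum_\alpha\theta_\alpha M_\alpha
=\PP\sum_\alpha\big[\lambda^{-1}\psi_\alpha^2\,\partial_tM_\alpha\one
-\theta_\alpha\dv M_\alpha\big].
\end{equation}
By \eqref{Rid} we have $R=\cR\dv R$, so \eqref{stress} gives
\[
R(V+w)=\cR\dv\big[R+Q(U+\Gamma w)-Q(U)\big]+\Gamma\cR(\partial_t+A)w .
\]
Inserting \eqref{cancel1} and \eqref{cancel2}, we arrive at
\begin{equation}\label{newR}
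\begin{aligned}
R(V+w)={}&\cR\dv(E_1+E_2+\Gamma\partial_t\Phi)+\Gamma\cR Aw\\
&+\Gamma\sum_\alpha\cR\big[\lambda^{-1}\psi_\alpha^2\,\partial_tM_\alpha\one
-\theta_\alpha\dv M_\alpha\big].
\end{aligned}
\end{equation}
We estimate each term in $L^p$, where $\cR$ and $\cR\dv$ are bounded.

For $E_1$, note that $|\nabla(Q(\Gamma a_\alpha)+\Gamma M_\alpha)|\lesssim\Lambda^2\ell^{-20}$
by \eqref{amp}. Then \eqref{match}, \eqref{psi} and Lemma \ref{lem-osc}(1) give
\[
\|E_1\|_{L^p}\lesssim\Lambda^9\ell^{\eta/2}+\Lambda^3\ell^{-20}\sigma^{-1}.
\]

For $E_2$, since $Q$ is quadratic,
\[
|E_2|\lesssim\Lambda|U||w|+\Lambda^2|w-\wpr|\,(|w|+|\wpr|).
\]
Let $1/s_1=\frac12-\frac{2\eta}3$ and $1/s_2=1/p-1/s_1$. By Sobolev's inequality and
\eqref{Ubound}, $\|U\|_{L^{s_1}}\lesssim\Lambda^2$. By \eqref{wbound}, \eqref{param}
and $\nu\le\lambda^{-3/2}$,
\[
\|w\|_{L^{s_2}}\lesssim\sigma\nu^{1/p-1}\nu^{2\eta/3}\le\sigma\Lambda\lambda^{-\eta}.
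\]
Using also \eqref{wbound} with $s=2p$, we get
\[
\|E_2\|_{L^p}\lesssim\Lambda^4\sigma\lambda^{-\eta}+\Lambda^3\sigma^2\lambda^{-\eta}
\lesssim\sigma^3\lambda^{-\eta}.
\]

For the two linear terms, \eqref{wbound} with $s=p$ and \eqref{diss} give
\[
\|\Gamma\partial_t\Phi\|_{L^p}\lesssim\Lambda^2\sigma\lambda^{-\eta},\qquad
\|\Gamma\cR Aw\|_{L^p}\lesssim\Lambda^2\sigma^2\lambda^{1-2\eta}\nu^{1/2}
=\Lambda^2\sigma^2\lambda^{-\eta}.
\]

By \eqref{psi}, \eqref{amp} and Lemma \ref{lem-osc}(2), the last line of \eqref{newR}
has $L^p$ norm
\[
\lesssim\Lambda^2\sigma\lambda^{-1}+\Lambda^2\ell^{-10}\sigma^{-1}.
\]

Adding these bounds and using \eqref{param},
\[
\|R(V+w)\|_{C_SL^p}\lesssim\Lambda^9\ell^{\eta/2}+\Lambda^3\ell^{-20}\sigma^{-1}
+\sigma^3\lambda^{-\eta}\lesssim\Lambda^{-2}.
\]
This proves the first estimate in \eqref{good}, and with it Proposition
\ref{prop-step}.\qed

\section{Appendix}

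\subsection{Further preliminaries}

\begin{lemma}\label{lem-osc}
Let $1<s<\infty$ and $\sigma\in\mathbb N$. Let $f\in C^1(\T^3)$, and let $\theta$ be a
smooth scalar function that is $2\pi/\sigma$-periodic in each variable.
\begin{enumerate}
\item $\|f\theta\|_{L^s}\lesssim(\|f\|_{L^s}+\sigma^{-1}\|\nabla f\|_{L^\infty})\|\theta\|_{L^s}$.
\item If $f$ is a pair of vector fields and $\theta$ has mean zero, then
$\|\cR(f\theta)\|_{L^s}\lesssim\sigma^{-1}\|f\|_{C^1}\|\theta\|_{L^s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Divide $\T^3$ into $\sigma^3$ cubes of side $2\pi/\sigma$. On each cube, $|\theta|^s$
has integral $\sigma^{-3}\|\theta\|_{L^s}^s$, and
$\sup|f|\le\inf|f|+C\sigma^{-1}\|\nabla f\|_{L^\infty}$. Summing over the cubes gives (1).

For (2), let $\Theta=\nabla\Delta^{-1}\theta$. By scaling,
$\|\Theta\|_{L^s}\lesssim\sigma^{-1}\|\theta\|_{L^s}$. Now write
$f\theta=\dv(f\otimes\Theta)-(\Theta\cdot\nabla)f$ and use that $\cR\dv$ and $\cR$ are
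bounded on $L^s$.
\end{proof}

\begin{lemma}\label{lem-noise}
The process $S\mapsto\cN_S$ is almost surely continuous, and
$\mathbb E\,\cN_S^j<\infty$ for all $S>0$ and $j\in\mathbb N$.
\end{lemma}

\begin{proof}
It suffices to prove the moment bounds with the H\"older exponent in time raised from
$\eta$ to $\frac13$. Indeed, the difference quotients of order $\eta$ then extend
continuously to the diagonal, and this gives the continuity of $\cN$.

In the multiplicative case,
\[
\|\Gamma_k^{\pm1}\|_{C_S^{1/3}}\le C_S\,e^{\sup_{[0,S]}|B_k|}\big(1+\|B_k\|_{C_S^{1/3}}\big),
\]
and both random factors have all moments.

In the additive case, let $(f_i)$ be a real orthonormal basis of $L^2_\sigma$ with
$(-\Delta)^{m_k}f_i=\mu_if_i$, where $\mu_i\ge1$. Put
$q_i=\langle G_kG_k^*f_i,f_i\rangle$. The coefficient $z_i=\langle Z_k,f_i\rangle$ is
an Ornstein--Uhlenbeck process started at zero, so $\mathbb E\,z_i(s)^2\le q_i/(2\mu_i)$.
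For $t>s$, It\^o's isometry gives
\begin{align*}
\mathbb E|z_i(t)-z_i(s)|^2
&=q_i\,\frac{1-e^{-2\mu_i(t-s)}}{2\mu_i}+\big(1-e^{-\mu_i(t-s)}\big)^2\,\mathbb E\,z_i(s)^2\\
&\le2q_i\min\{t-s,\mu_i^{-1}\}\le2q_i\,(t-s)^{3/4}\mu_i^{-1/4}.
\end{align*}
By \eqref{eta}, $\|f_i\|_{H^{2\eta}}^2=\mu_i^{2\eta/m_k}\le\mu_i^{1/4}$. Hence
\[
\mathbb E\|Z_k(t)-Z_k(s)\|_{H^{2\eta}}^2\le2\Tr(G_kG_k^*)\,(t-s)^{3/4}.
\]
The increments are Gaussian, so their $j$-th moments are at most $C_j(t-s)^{3j/8}$.
Since $\frac38>\frac13$, Kolmogorov's criterion shows that
$\|Z_k\|_{C_S^{1/3}H^{2\eta}}$ has all moments.
\end{proof}

\end{document}
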